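# A short proof of Ue's theorems on $\bar\mu$, $\kappa$ and spin fillings of Seifert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ue bounded the intersection forms of spin fillings of a Seifert rational homology sphere in terms of the Neumann–Siebenmann invariant $\bar\mu$. He also showed that Manolescu's invariant $\kappa$ satisfies $0\le\kappa+\bar\mu\le 2$. We deduce both theorems from Manolescu's inequality for spin cobordisms by one elementary construction: blow up a characteristic sphere once and remove it. The proof needs no orbifolds, eta invariants or lattice homology, and no case distinction by the parities of the Seifert invariants.

## 1. Introduction

All manifolds are smooth, compact and oriented. Every 3-manifold is a rational homology sphere with a chosen spin structure, usually omitted from the notation. We write $b^\pm$ for $b_2^\pm$.

As in [U2], a *Seifert space* is a Seifert fibered rational homology sphere with orientable base, necessarily of genus $0$. Its degree $\deg Y$ is nonzero and changes sign with the orientation. Brieskorn spheres, oriented as links of singularities, have negative degree.

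**Theorem A.** *Let $W$ be a spin 4-manifold whose spin boundary is a Seifert space $Y$. Then $\bar\mu(Y)\equiv\sigma(W)/8 \pmod{2\mathbb Z}$, and*
$$-b^-(W)+\frac{\sigma(W)}8\ \le\ \bar\mu(Y)\ \le\ b^+(W)+\frac{\sigma(W)}8 .$$

**Theorem B.** *Let $Y$ be a Seifert space with any spin structure.*

* (a) $\kappa(Y)+\bar\mu(Y)\in\{0,2\}$.
* (b) *If $Y$ is Floer $K_G$-split, then $\kappa(Y)=-\bar\mu(Y)$.*
* (c) *If $\deg Y>0$, then $\kappa(Y)=-\bar\mu(Y)$.*
* (d) $\kappa(Y)+\kappa(-Y)\in\{0,2\}$.

Theorem A is Theorem 1 of Ue [U2]. Theorem B contains all five parts of his Theorem 2 and is slightly sharper. There, (c) assumes a singular fiber of even multiplicity, and the upper bound in (d) is $4$. The value $2$ occurs in (a) and (d) for $\Sigma(2,3,11)$, by [M2, Theorem 1.2].

### Previous proofs

Ue proves Theorem A with the orbifold $10/8$ theorem of Fukumoto and Furuta [FF]. He applies it to spin orbifolds constructed by Saveliev [Sa] and in [U1]. Their Fukumoto–Furuta invariants are identified with $\bar\mu$ through the orbifold index theorem.

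His comparison of $\kappa$ with $\bar\mu$ uses the same orbifolds and Manolescu's inequality [M2]. It also needs eta invariants of spherical space forms, positive scalar curvature on connected sums, and a Seiberg–Witten argument with several incoming boundary components to prove an additivity formula.

Ue later extended the method to general spin orbifolds with boundary [U3, U4]. These extensions take as input the equality $\kappa=-\bar\mu$ for spherical space forms, obtained from eta invariants.

Dai, Sasahira and Stoffregen [DSS] took a different route. They computed the Floer spectrum of every almost rational plumbed manifold, using lattice homology and a surgery exact sequence. For $\deg Y<0$ their Corollary 1.3 gives (a), and also decides which value occurs. Hakamada [H] used their computation to obtain stronger bounds for indefinite spin fillings of those manifolds. We do not reprove these finer results.

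### What is new

The contribution is the proof, which occupies §§3–4. It has three ingredients.

1. One blow-up converts *any* plumbing bounded by $Y$ into a smooth spin cobordism from a lens space to $Y$ with the same $b^+$ and $b^-$. So the two ordinary star-shaped plumbings of $Y$ suffice, for every spin structure.
2. The same construction, applied to a single disc bundle, computes $\kappa$ of the relevant lens spaces from Manolescu's inequality. This replaces the orbifold index and eta invariant calculations.
3. Gluing one of these cobordisms to $W$ proves Theorem A from that same inequality, without the orbifold $10/8$ theorem.

Blowing up a characteristic sphere is a device of Kervaire and Milnor [KM]. Excising the Wu class of a plumbing is the idea behind [Sa, U1]. Ue [U4, proofs of Theorems 3 and 4] joins the Wu spheres into one sphere, as we do, and then cones it off. The values of $\kappa$ in step 2 are known, but to my knowledge their derivation here is new.

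Our only gauge-theoretic input is (M1)–(M3) below, all of which Ue also uses. These facts make no reference to $\bar\mu$ or to plumbings. Some such input is unavoidable: Theorem B is about $\kappa$, and Theorem A for $Y=S^3$ already contains a $10/8$ inequality for closed spin 4-manifolds.

## 2. Background

### Manolescu's inequality

A *spin cobordism* $C:Y_0\to Y_1$ is a connected spin 4-manifold with spin boundary $-Y_0\sqcup Y_1$. Put
$$\Delta(C)=\kappa(Y_0)-\kappa(Y_1)-\frac{\sigma(C)}8 .$$
Rational intersection forms add when 4-manifolds are glued along a rational homology sphere. Hence $b^\pm$ and $\Delta$ are additive under composition of cobordisms. Reversing the orientation of $C$ gives a cobordism $\overline C:Y_1\to Y_0$ with
$$\Delta(\overline C)=-\Delta(C),\qquad b^+(\overline C)=b^-(C).$$

We abbreviate "Floer $K_G$-split" to *split*. The following facts are due to Manolescu [M2].

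* **(M1)** $\Delta(C)$ is an even integer, and $\Delta(C)\le b^+(C)+1$.
* **(M2)** If $Y_0$ is split, then $\Delta(C)\le\max\{b^+(C)-1,\,0\}$.
* **(M3)** Lens spaces, including $S^3$, are split for every spin structure. Also $\kappa(S^3)=0$.

Manolescu sets up the theory for rational homology spheres but states his final inequalities for integral ones. The appendix shows how the form above follows from his published lemmas.

### Plumbings and $\bar\mu$

Let $X$ be a 4-manifold with boundary $Y$, and let $\mathfrak s$ be the spin structure of $Y$. The obstruction to extending $\mathfrak s$ over $X$ is the relative class $w_2(X,\mathfrak s)\in H^2(X,Y;\mathbb Z/2)$. A class in $H_2(X;\mathbb Z)$, or a closed surface representing it, is *characteristic* if its mod $2$ reduction is Poincaré–Lefschetz dual to $w_2(X,\mathfrak s)$. A characteristic class $w$ satisfies $w\cdot x\equiv x\cdot x\pmod 2$ for all $x\in H_2(X;\mathbb Z)$.

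A *plumbing* $P$ means a plumbing of disc bundles over 2-spheres along a finite tree. The zero sections $S_v$ form a basis of $H_2(P;\mathbb Z)$. So if $\partial P=Y$, there is a unique set $A$ of vertices for which the *Wu class* $w=\sum_{v\in A}[S_v]$ is characteristic. The Neumann–Siebenmann invariant [N, Si] is
$$\bar\mu(Y)=\frac{\sigma(P)-w\cdot w}{8}.$$
It is independent of $P$. Reversing the orientation of $P$ shows that $\bar\mu(-Y)=-\bar\mu(Y)$.

### The two standard plumbings of a Seifert space

Let $Y$ have Seifert invariants $\{c,(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}$ with $0<\beta_i<\alpha_i$, so that $\deg Y=c+\sum\beta_i/\alpha_i$. Then $Y$ bounds a star-shaped plumbing $P$ with central weight $c$ [NR]. Its $i$-th leg has weights $\le-2$, given by the continued fraction expansion of $-\alpha_i/\beta_i$.

The legs span a negative definite subspace of codimension one in $H_2(P;\mathbb Q)$. The projection of the central class to the orthogonal complement of this subspace has square $c+\sum\beta_i/\alpha_i=\deg Y$. Hence $b^+(P)\le1$, and $b^+(P)=0$ if $\deg Y<0$.

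Apply this construction to $-Y$, and reverse the orientation of the result to get $P'$. Thus $Y$ bounds plumbings $P$ and $P'$ with
$$b^+(P)\le 1,\qquad b^-(P')\le1,\qquad b^-(P')=0\ \text{ if }\deg Y>0. \tag{1}$$

## 3. Removing a characteristic sphere

For $m\ne0$, let $D_m$ be the disc bundle over $S^2$ with Euler number $m$. Exactly one spin structure on the lens space $\partial D_m$ does *not* extend over $D_m$. Indeed, for odd $m$ the boundary has one spin structure and $D_m$ has none, while for even $m$ the boundary has two and $D_m$ has one.

Let $L_m$ denote $\partial D_m$ with this non-extending spin structure. Note that $L_{\pm1}=S^3$.

**Lemma 1.** *Let $X$ be a connected 4-manifold with boundary $Y$, and let $S\subset\operatorname{int}X$ be an embedded characteristic sphere. Put $p=S\cdot S$, and choose $\varepsilon\in\{1,-1\}$ with $\varepsilon p\ge0$. Then there is a spin cobordism $C:L_{p+\varepsilon}\to Y$ with $b^\pm(C)=b^\pm(X)$.*

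*Proof.* Let $X'=X\#\mathbb{CP}^2$ if $\varepsilon=1$, and $X'=X\#\overline{\mathbb{CP}}{}^2$ if $\varepsilon=-1$. The sphere $S'=S\#\mathbb{CP}^1$ is characteristic in $X'$. Its square $p+\varepsilon$ is nonzero and has sign $\varepsilon$. Let $N\cong D_{p+\varepsilon}$ be a tubular neighborhood of $S'$, and put $C=X'\setminus\operatorname{int}N$.

The class $w_2(X',\mathfrak s)$ is dual to $S'$, so it restricts to zero in $H^2(C,Y;\mathbb Z/2)$. Hence $\mathfrak s$ extends over $C$. The induced spin structure on $\partial N$ cannot extend over $N$, because $X'$ contains a sphere of odd square and is therefore not spin. So $C$ is a spin cobordism from $L_{p+\varepsilon}$ to $Y$.

Finally, the rational intersection forms satisfy
$$Q_C\oplus\langle p+\varepsilon\rangle\ \cong\ Q_{X'}\ \cong\ Q_X\oplus\langle\varepsilon\rangle .$$
Since $p+\varepsilon$ and $\varepsilon$ have the same sign, $b^\pm(C)=b^\pm(X)$. ∎

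**Lemma 2.** *If $\varepsilon\in\{1,-1\}$ and $p$ is an integer with $\varepsilon p\ge0$, then $\kappa(L_{p+\varepsilon})=p/8$.*

*Proof.* Fix $\varepsilon$ and induct on $|p|$. For $p=0$ the claim is $\kappa(S^3)=0$.

Let $p\neq0$. The spin structure of $L_p$ does not extend over $D_p$, so its obstruction is the nonzero element of $H^2(D_p,\partial D_p;\mathbb Z/2)=\mathbb Z/2$. Thus the zero section of $D_p$ is characteristic. Lemma 1 gives a spin cobordism $C:L_{p+\varepsilon}\to L_p$ with $b^\pm(C)\le1$ and $\sigma(C)=\varepsilon$.

Both ends are split by (M3). Applying (M2) to $C$ and to $\overline C$ gives $\Delta(C)\le0$ and $-\Delta(C)\le0$. So $\Delta(C)=0$, and by induction
$$\kappa(L_{p+\varepsilon})=\kappa(L_p)+\frac\varepsilon8=\frac{p-\varepsilon}8+\frac\varepsilon8=\frac p8 .\qquad ∎$$

**Proposition 3.** *For every plumbing $P$ with boundary $Y$, there are a lens space $L$ and a spin cobordism $C_P:L\to Y$ such that*
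$$b^\pm(C_P)=b^\pm(P),\qquad \Delta(C_P)=-\kappa(Y)-\bar\mu(Y).$$

*Proof.* Let $w=\sum_{v\in A}[S_v]$ be the Wu class. For $v\in A$, the congruence $w\cdot S_v\equiv S_v\cdot S_v\pmod 2$ says that $v$ has an even number of neighbors in $A$. A finite forest with an edge has a vertex of valence one, so the subforest spanned by $A$ has no edges. The spheres $S_v$ with $v\in A$ are therefore disjoint.

Tube them together into one embedded sphere $S$ representing $w$. If $A$ is empty, take a small unknotted sphere. Apply Lemma 1 to $S$, with $p=w\cdot w$. We obtain $C_P:L_{p+\varepsilon}\to Y$ with $b^\pm(C_P)=b^\pm(P)$. By Lemma 2,
$$\Delta(C_P)=\frac{w\cdot w}8-\kappa(Y)-\frac{\sigma(P)}8=-\kappa(Y)-\bar\mu(Y).\qquad ∎$$

## 4. Proofs of the theorems

Let $Y$ be a Seifert space, and put $\theta(Y)=\kappa(Y)+\bar\mu(Y)$. Take the plumbings $P,P'$ of (1), and set $C=C_P$ and $E=\overline{C_{P'}}$. By Proposition 3, these are spin cobordisms
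$$L\xrightarrow{\ C\ }Y\xrightarrow{\ E\ }L',$$
where $L$ and $L'$ are lens spaces, and
$$\Delta(C)=-\theta(Y),\qquad \Delta(E)=\theta(Y),\qquad b^+(C)\le1,\qquad b^+(E)\le1 .$$
Moreover, $b^+(E)=0$ if $\deg Y>0$.

**Proof of Theorem B.**

(a) Since $L$ is split, (M2) for $C$ gives $\theta(Y)\ge0$. By (M1) for $E$, the number $\theta(Y)$ is an even integer and is at most $2$.

(b) If $Y$ is split, (M2) for $E$ gives $\theta(Y)\le0$. So $\theta(Y)=0$ by (a).

(c) If $\deg Y>0$, (M1) for $E$ gives $\theta(Y)\le1$. So $\theta(Y)=0$ by (a).

(d) Since $\bar\mu(-Y)=-\bar\mu(Y)$, we have $\kappa(Y)+\kappa(-Y)=\theta(Y)+\theta(-Y)$. One summand is $0$ by (c), and the other is $0$ or $2$ by (a). ∎

**Proof of Theorem A.** Taking the connected sum of its components, we may assume that $W$ is connected. Remove an open ball to get a spin cobordism $W^\circ:S^3\to Y$, and let
$$Z=W^\circ\cup_Y E:\ S^3\to L'.$$
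Then $b^+(Z)\le b^+(W)+1$, and
$$\Delta(Z)=\Big(-\kappa(Y)-\frac{\sigma(W)}8\Big)+\theta(Y)=\bar\mu(Y)-\frac{\sigma(W)}8 .$$
By (M1) this is an even integer, which proves the congruence. Since $S^3$ is split, (M2) gives
$$\bar\mu(Y)-\frac{\sigma(W)}8\ \le\ \max\{b^+(Z)-1,\,0\}\ \le\ b^+(W).$$
This is the upper bound. Applied to $-W$, whose boundary is the Seifert space $-Y$, it gives $-\bar\mu(Y)+\sigma(W)/8\le b^-(W)$. This is the lower bound. ∎

## Appendix. Manolescu's inequality for rational homology spheres

Nothing here is new. We record Manolescu's argument to show that it does not need integral homology spheres or a unimodular intersection form.

Let $G=\mathrm{Pin}(2)$. Let $\tilde{\mathbb R}$ be its sign representation, $\tilde{\mathbb C}=\tilde{\mathbb R}^2$, and $\mathbb H$ its quaternionic representation. A *space of type SWF at level $\ell$* is a finite pointed $G$-CW complex whose $S^1$-fixed set is $G$-homotopy equivalent to $(\tilde{\mathbb R}^\ell)^+$, and on which $G$ acts freely elsewhere. For such a space $T$ at even level, [M2, §3] defines an integer $k(T)$ and the property of being $K_G$-split. We quote three results.

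**(i) Suspension** [M2, Lemma 3.4 and §3.2]. Suspension by $\tilde{\mathbb C}$ preserves $k$, and suspension by $\mathbb H$ raises it by $1$. Both preserve $K_G$-splitness. The space $S^0$ is $K_G$-split, with $k(S^0)=0$.

**(ii) Maps** [M2, Lemmas 3.9–3.11]. Let $f:T_0\to T_1$ be a $G$-map between spaces of type SWF at levels $2t$ and $2t+2j$. Suppose its restriction to the $S^1$-fixed sets is induced by a linear injection. Then $k(T_0)-k(T_1)\le j$. If $j\ge1$ and $T_0$ is $K_G$-split, then $k(T_0)-k(T_1)\le j-1$.

**(iii) Floer spectra and cobordism maps** ([M1, §9], [M2, §4], [M3, §3.6]; see also [Kh]). The Floer spectrum of a spin rational homology sphere is a formal desuspension
$$\mathrm{SWF}(Y)=\Sigma^{-t\tilde{\mathbb C}-r\mathbb H}I,$$
where $I$ is of type SWF at level $2t$ and $r\in\mathbb Q$. By definition $\kappa(Y)=2(k(I)-r)$, and $Y$ is split if $I$ is $K_G$-split.

A spin cobordism $C:Y_0\to Y_1$ with $b_1(C)=0$ and $b^+(C)=2j$ induces a stable map
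$$\Sigma^{-\frac{\sigma(C)}{16}\mathbb H}\,\mathrm{SWF}(Y_0)\longrightarrow\Sigma^{j\tilde{\mathbb C}}\,\mathrm{SWF}(Y_1).$$
It is represented by a map $f:T_0\to T_1$ as in (ii). Here $T_i=\Sigma^{u_i\tilde{\mathbb C}+v_i\mathbb H}I_i$ for integers $u_i,v_i\ge0$ with
$$(v_0+r_0)-(v_1+r_1)=-\sigma(C)/16 .$$

*Derivation of (M1) and (M2).* Spin surgery on loops representing a basis of $H_1(C;\mathbb Q)$ makes $b_1(C)=0$ without changing $b^\pm(C)$. Connected sum with $S^2\times S^2$ raises $b^+$ by one. Neither operation changes $\Delta$. So (iii) can be applied with any integer $j$ such that $2j\ge b^+(C)$.

By (i), $k(T_i)=\kappa(Y_i)/2+r_i+v_i$. Therefore
$$\Delta(C)=2\big(k(T_0)-k(T_1)\big)\in2\mathbb Z .$$
Taking $j=\lceil b^+(C)/2\rceil$ in (ii) gives $\Delta(C)\le2j\le b^+(C)+1$. If $Y_0$ is split, take $j=\max\{1,\lceil b^+(C)/2\rceil\}$ instead. Then (ii) gives $\Delta(C)\le2j-2\le\max\{b^+(C)-1,0\}$.

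*Derivation of (M3).* For a metric of positive scalar curvature, such as the round metric on a lens space, $I$ is a representation sphere $(\tilde{\mathbb C}^t\oplus\mathbb H^l)^+$. Moreover $\mathrm{SWF}(S^3)=S^0$. See [M1, §10] and [M2, §5]. Now apply (i).
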